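# An Exact Pointwise Characterization for Quantile Trend Filtering

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fitted values of quantile total variation denoising (TVD) are described by minmax functionals of local order statistics. Ghoshal and Chatterjee (2026) proved this on the line, and Chatterjee and Ghoshal (2026) proved it on every graph. Both arguments need a penalty built from first differences, which leaves the case of higher-order penalties open.

We obtain an exact representation for the penalty $\|D\theta\|_1$ with an arbitrary matrix $D$, and hence for quantile trend filtering of every order. The extreme fitted values at a location are a minmax and a maxmin of interpolants of the data, over finite index sets that do not depend on the data. On graphs the formula reduces to the known ones. We also give a formula for squared loss and arbitrary $D$.

We then extend the non-crossing property of submodular penalties to unequal tuning parameters. The range of ratios we obtain is optimal up to its endpoints.

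Finally, we bound the trend filtering fit by local order statistics and deduce pointwise error bounds for all orders. They give the rate $n^{-\alpha/(2\alpha+1)}$, with no logarithmic factor, at interior and boundary points of Hölder smoothness $\alpha$. They hold for quantile trend filtering under heavy-tailed noise, and for ordinary trend filtering under sub-Gaussian noise.

## 1 Introduction

### 1.1 Pointwise Characterization of Quantile Trend Filtering

This article concerns quantile regression (Koenker and Bassett, 1978) with a generalized lasso penalty. Given $y\in\mathbb R^n$, $\tau\in(0,1)$, $\lambda\ge0$ and a real matrix $D$ with $n$ columns, let

$$
\mathcal S=\operatorname*{arg\,min}_{\theta\in\mathbb R^n}F(\theta),\qquad F(\theta)=\sum_{j=1}^n\rho_\tau(y_j-\theta_j)+\lambda\|D\theta\|_1, \tag{1}
$$

where $\rho_\tau(x)=\max\{\tau x,(\tau-1)x\}$. Write $(\Delta\theta)_j=\theta_{j+1}-\theta_j$. The choice $D=\Delta$ gives quantile TVD. The choice $D=\Delta^k$ gives *quantile trend filtering of order $k$*, whose fits are discrete splines of degree $k-1$; see Madrid Padilla and Chatterjee (2022). For the least squares version, see Kim et al. (2009) and Tibshirani (2014).

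Chatterjee (2026) expressed the univariate least squares TVD fit as a minmax of corrected local averages. Ghoshal and Chatterjee (2026) found the quantile analogue, in which order statistics give the endpoints of the interval of possible fitted values. The most general result so far is that of Chatterjee and Ghoshal (2026), who treat TVD on any graph under any separable convex loss.

All three proofs work with level sets of the fit, which requires each row of $D$ to compare just two coordinates. To our knowledge, no such formula was available for any $k\ge2$. We remove the restriction on $D$ altogether.

Write $\mathbf 1_I$ for the indicator vector of $I\subseteq[n]=\{1,\dots,n\}$, and $\mathbf 1_j=\mathbf 1_{\{j\}}$. Let $y_{I,(s)}$ be the $s$-th smallest entry of $y_I$, taken to be $-\infty$ for $s\le0$ and $+\infty$ for $s>|I|$.

**Definition 1.1 (Rows).** Let $E$ index the terms of $F$.

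- Each $j\in[n]$ is a *data row*, with $a_j=\mathbf 1_j$, $b_j=y_j$ and $Z_j=[-\tau,1-\tau]$.
- Each row $d_e$ of $D$ is a *penalty row*, with $a_e=d_e$, $b_e=0$ and $Z_e=[-\lambda,\lambda]$.

Put $Z_e(1)=\{\max Z_e\}$, $Z_e(-1)=\{\min Z_e\}$ and $Z_e(0)=Z_e$. For $J\subseteq[n]$, let $E_J$ be the set of rows $e$ with $a_e$ supported in $J$. We identify $\mathbb R^J$ with the vectors supported in $J$.

**Definition 1.2 (Rules and bumps).** Let $i\in J\subseteq[n]$.

An *interpolation rule* on $J$ is a vector $w\in\mathbb R^{E_J}$ such that $\sum_e w_ea_e=\mathbf 1_i$ and the $a_e$ with $w_e\neq0$ are linearly independent. Its *value* is $T_w(y)=\sum_{j\in J}w_jy_j$. The set of rules on $J$ is $\mathcal W_J$.

A *bump* on $J$ is a vector $v\in\mathbb R^J$ such that $v_i=1$ and $\{a_e:e\in E_J,\ a_e^\top v=0\}$ has rank $|J|-1$.

A rule is determined by its support, and a bump by the rows that annihilate it. Hence there are finitely many of each.

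**Definition 1.3 (Admissible patterns).** For $\sigma\in\{-1,0,1\}^{E_J}$ and $v\in\mathbb R^J$, let

$$
H_{J,\sigma}(v)=\sum_{e\in E_J}\ \max_{z\in Z_e(\sigma_e)}z\,a_e^\top v\;-\;\lambda\sum_{e\notin E_J}|a_e^\top v|.
$$

Let $\mathcal A_i^+$ be the set of pairs $(J,\sigma)$ with $i\in J$ and $H_{J,\sigma}(v)>0$ for every bump $v$ on $J$. Define $\mathcal A_i^-$ in the same way using $H_{J,\sigma}(-v)>0$.

None of $\mathcal W_J$, $\mathcal A_i^+$, $\mathcal A_i^-$ depends on $y$. Below, $\sigma w\ge0$ means $\sigma_ew_e\ge0$ for every $e$.

**Theorem 1.4.** Fix $y\in\mathbb R^n$, $\tau\in(0,1)$, $\lambda\ge0$ and $i\in[n]$.

**(1) (Exact Pointwise Characterization)** For every matrix $D$, we have $\{\theta_i:\theta\in\mathcal S\}=[L_i,U_i]$, where

$$
L_i=\max_{(J,\sigma)\in\mathcal A_i^-}\ \min_{w\in\mathcal W_J:\ \sigma w\le0}T_w(y),\qquad
U_i=\min_{(J,\sigma)\in\mathcal A_i^+}\ \max_{w\in\mathcal W_J:\ \sigma w\ge0}T_w(y). \tag{2}
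$$

All index sets in (2) are finite and nonempty.

**(2) (Reduction on Graphs)** If $D$ is the incidence matrix of a graph, then (2) reduces to

$$
L_i=\max_J\min_I y_{I,(\lceil\tau|I|+\lambda C_{I,J}\rceil)},\qquad U_i=\min_J\max_I y_{I,(\lfloor\tau|I|-\lambda C_{I,J}\rfloor+1)}. \tag{3}
$$

Here $I,J$ are connected sets with $i\in I\subseteq J$. The number $C_{I,J}$ counts the edges from $I$ to $J\setminus I$, minus the edges from $I$ to $J^c$.

**(3) (Localization)** For every $k\ge1$ there are constants $\gamma\in(0,1]$ and $C$, depending only on $k$, with the following property. Let $D=\Delta^k$ and $\lambda>0$. Let $h$ be an integer with $k\le h\le n$, let $\mu=\lambda/h^k$, and let $p\in\mathbb R^n$ be a polynomial in $j$ of degree less than $k$. Then

$$
\max\{|L_i-p_i|,\,|U_i-p_i|\}\le\frac{C}{\mu h}\sum_m e^{-\gamma|m|}N_mt_m, \tag{4}
$$

with $t_m$ and $N_m$ as in Definition 1.5.

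**Definition 1.5.** Split $[n]$ in any way into consecutive intervals $\dots,J_{-1},J_0,J_1,\dots$ with $h\le|J_m|\le2h$ and $i\in J_0$. For an interval $I$, put

$$
u_I=\tau|I|+\mu(|I|-\gamma h),\qquad l_I=\tau|I|-\mu(|I|-\gamma h).
$$

With $I$ ranging over the subintervals of $J_m$, let

$$
t_m=\max\Big\{0,\ \max_I\,(y-p)_{I,(\lceil u_I\rceil)},\ -\min_I\,(y-p)_{I,(\lfloor l_I\rfloor+1)}\Big\},
$$

and let $N_m=\#\{j\in J_m:|y_j-p_j|\le t_m\}$.

To read (2), take any $\theta$ that equals $y$ on the data rows used by $w$ and satisfies $d_e^\top\theta=0$ on the penalty rows used by $w$. Then $\theta_i=T_w(y)$. For trend filtering, therefore, $T_w(y)$ is the value at $i$ of a discrete spline interpolating some of the observations in $J$.

On a graph, the value of a rule is a single observation and a bump is the indicator of a connected set. Admissibility then becomes the counting condition that defines an order statistic. Formula (3) is due to Ghoshal and Chatterjee (2026) on the line and to Chatterjee and Ghoshal (2026) in general. Part (2) shows that part (1) contains both results.

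Interpolants cannot be avoided at higher orders. Take $n=3$, $k=2$, $\tau=3/4$, $\lambda=1$ and $y=(0,1,0)$. Bounding each term of $F$ from below gives

$$
F(\theta)\ge\tfrac14\theta_1-\tfrac12(\theta_2-1)+\tfrac14\theta_3-\tfrac14(\theta_1-2\theta_2+\theta_3)=\tfrac12.
$$

Equality holds exactly on $\mathcal S=\{(a,1,2-a):0\le a\le2\}$. Thus $U_1=2$ is not an observation. Moreover $(U_1,U_2,U_3)\notin\mathcal S$, so the lattice property of quantile TVD fails.

Every continuous piecewise linear function has some maxmin representation (Ovchinnikov, 2002). The content of part (1) is the explicit description of the index sets. Like (3), it is not meant as an algorithm. Part (3) is an inequality, proved by a separate argument. It brings back order statistics over nested intervals and is the basis of our risk bounds.

There is also a formula for mean regression. For $s,s'$ with entries in $\{-1,0,1\}$, indexed by the rows of $D$, let $\kappa=\kappa(s,s')$ be the Euclidean projection of $\mathbf 1_i$ onto the cone

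$$
\{v:\ (s'_e-s_e)\,d_e^\top v\ge0\text{ for all }e,\quad d_e^\top v=0\text{ whenever }s_e=s'_e=0\}.
$$

This vector depends on neither $y$ nor $\lambda$. Set

$$
V(s,s')=\kappa^\top y-\lambda\Big(\sum_{e:s_e\ne0}s_e\,d_e^\top\kappa+\sum_{e:s_e=0}|d_e^\top\kappa|\Big).
$$

**Theorem 1.6.** For every $D$, the minimizer $\hat\theta$ of $\frac12\|y-\theta\|_2^2+\lambda\|D\theta\|_1$ satisfies

$$
\hat\theta_i=\min_s\max_{s'}V(s,s')=\max_{s'}\min_sV(s,s').
$$

Moreover, $\kappa^\top y$ is the value at $i$ of the least squares fit of $y$ from the subspace $\{\theta:\operatorname{supp}D\theta\subseteq\operatorname{supp}D\kappa\}$.

On a graph this least squares fit is a local average, as in the earlier formulas. For trend filtering it is a regression spline.

### 1.2 Monotonicity of Penalized Quantile Estimates

Ghoshal and Chatterjee (2026) showed that quantile fits with a submodular penalty do not cross if all levels share one tuning parameter. The quantile score has standard deviation $\sqrt{\tau(1-\tau)}$, so it is natural to let $\lambda$ vary with $\tau$. We show that non-crossing persists whenever

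$$
\frac{1-\tau_2}{1-\tau_1}<\frac{\lambda_2}{\lambda_1}<\frac{\tau_2}{\tau_1}. \tag{5}
$$

This range includes both constant $\lambda$ and $\lambda\propto\sqrt{\tau(1-\tau)}$.

### 1.3 Local Risk Analysis of Trend Filtering

The risk theory of higher-order trend filtering concerns global losses. See Tibshirani (2014), Guntuboyina et al. (2020), Ortelli and van de Geer (2021) and, for quantiles, Madrid Padilla and Chatterjee (2022).

The pointwise bounds we know of are all for first-order penalties (Zhang and Chatterjee, 2023; Chatterjee, 2026; Ghoshal and Chatterjee, 2026; Zhang, 2026). Chatterjee (2026) notes the difficulty of a local analysis for higher orders, and obtains local rates for a different estimator, minmax trend filtering. We obtain such rates for trend filtering itself, in both its quantile and least squares forms.

### 1.4 Outline of the Paper

Section 2 proves Theorem 1.4. Section 3 treats non-crossing, Section 4 derives the local rates, and Section 5 concludes. The appendices contain an interpolation inequality, the proof of Theorem 1.6 and the probabilistic estimates.

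## 2 Proof of Theorem 1.4

### 2.1 Proof Outline

1. We compare an admissible pattern with the signs of a solution. A theorem of the alternative yields either a rule that bounds $\hat\theta_i$, or a bump that contradicts admissibility.
2. The sign pattern of a solution that is maximal at $i$ attains the bound. The device of perturbing such a solution comes from Ghoshal and Chatterjee (2026).
3. On a graph, rules are paths and bumps are connected sets. This gives (3).
4. For (4), we pull the solution towards $p$ with an exponentially decaying weight and compare objective values. This is a discrete form of the Caccioppoli argument from elliptic regularity (see Giaquinta, 1983).

### 2.2 Proof of Part (1)

The function $F$ is convex and coercive. So $\mathcal S$ is nonempty, compact and convex, and its $i$-th projection is a compact interval.

The substitution $(y,\theta,\tau,\sigma)\mapsto(-y,-\theta,1-\tau,-\sigma)$ exchanges the two endpoints and turns $H_{J,\sigma}(v)$ into $H_{J,\sigma}(-v)$. It therefore suffices to treat the upper endpoint.

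Put $\xi_e(\theta)=a_e^\top\theta-b_e$, so that $F(\theta)=\sum_{e}\max_{z\in Z_e}z\,\xi_e(\theta)$. By the subgradient condition, $\hat\theta\in\mathcal S$ if and only if there are

$$
z_e\in Z_e(\operatorname{sign}\xi_e(\hat\theta))\quad\text{with}\quad\sum_{e\in E}z_ea_e=0. \tag{6}
$$

The next lemma is a form of the classical alternative for elementary vectors (Rockafellar, 1969), which extends Minty's painting lemma.

**Lemma 2.1.** Let $i\in J$ and $P,N\subseteq E_J$. At least one of the following holds.

- (a) Some $w\in\mathcal W_J$ has $\{e:w_e>0\}\subseteq P$ and $\{e:w_e<0\}\subseteq N$.
- (b) Some bump $v$ on $J$ has $a_e^\top v\le0$ for $e\in P$ and $a_e^\top v\ge0$ for $e\in N$.

*Proof.* Consider the cone in $\mathbb R^J$ generated by $\{a_e:e\in P\}\cup\{-a_e:e\in N\}$. If it contains $\mathbf 1_i$, then Carathéodory's theorem writes $\mathbf 1_i$ as a positive combination of linearly independent generators. This is (a).

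Otherwise, Farkas' lemma gives $v\in\mathbb R^J$ with $v_i=1$ that satisfies the inequalities in (b). Choose such a $v$ annihilated by as many rows of $E_J$ as possible. These rows have rank at most $|J|-1$, since $v\ne0$.

Suppose the rank is smaller. Then these rows also annihilate some nonzero $u\in\mathbb R^J$ with $u_i=0$. Some data row has $a_e^\top u\ne0$, and every row of $E_J$ with $a_e^\top u\ne0$ has $a_e^\top v\ne0$. Let $s$ be a real number of least modulus such that $a_e^\top(v+su)=0$ for one of the rows with $a_e^\top u\neq 0$. Then $v+su$ satisfies the same constraints as $v$ and is annihilated by more rows, a contradiction. So $v$ is a bump. ∎

**Step 1: every admissible pair gives an upper bound.** Fix $\hat\theta\in\mathcal S$, a vector $z$ as in (6), and $(J,\sigma)\in\mathcal A_i^+$. Write $\xi_e=\xi_e(\hat\theta)$. Apply Lemma 2.1 with

$$
P=\{e\in E_J:\xi_e\le0,\ \sigma_e\ge0\},\qquad N=\{e\in E_J:\xi_e\ge0,\ \sigma_e\le0\}.
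$$

Suppose (b) holds, and let $e\in E_J$. If $a_e^\top v>0$, then $e\notin P$, so $\xi_e>0$ or $\sigma_e=-1$. In either case $z_e\ge\max Z_e(\sigma_e)$. Likewise, $a_e^\top v<0$ implies $z_e\le\min Z_e(\sigma_e)$.

Outside $E_J$, data rows annihilate $v$ and penalty rows have $|z_e|\le\lambda$. Hence

$$
0=\sum_{e\in E}z_e\,a_e^\top v\ge H_{J,\sigma}(v)>0,
$$

which is impossible.

So (a) holds. The resulting rule has $\sigma w\ge0$ and $w_e\xi_e\le0$ for all $e$. In particular the inner index set in (2) is nonempty, and

$$
\hat\theta_i=\sum_ew_e\,a_e^\top\hat\theta=T_w(y)+\sum_ew_e\xi_e\le T_w(y). \tag{7}
$$

**Step 2: the bound is attained.** Choose $\hat\theta\in\mathcal S$ with $\hat\theta_i$ maximal. Take $J=[n]$ and $\sigma_e=\operatorname{sign}\xi_e(\hat\theta)$. For any bump $v$ and all small $t>0$, piecewise linearity gives

$$
F(\hat\theta+tv)=F(\hat\theta)+tH_{J,\sigma}(v).
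$$

Since $v_i=1$, the vector $\hat\theta+tv$ is not a solution. Thus $H_{J,\sigma}(v)>0$, and $(J,\sigma)\in\mathcal A_i^+$.

Every rule with $\sigma w\ge0$ has $w_e\xi_e\ge0$ for all $e$. The equalities in (7) then give $T_w(y)\le\hat\theta_i$. Together with Step 1, this proves $\hat\theta_i=U_i$. ∎

### 2.3 Proof of Part (2)

By the symmetry above and the identity $(-y)_{I,(s)}=-y_{I,(|I|-s+1)}$, we again need only treat $U_i$.

We first identify the bumps. Fix a set of rows in $E_J$, and consider the components of $J$ formed by its edges. The null space of these rows is spanned by the indicators of those components that contain none of the chosen data rows. Hence the bumps are exactly the vectors $\mathbf 1_I$ with $I$ connected and $i\in I\subseteq J$.

To identify the rules, view data row $j$ as an edge from $j$ to an extra vertex $o$. A rule is then a unit flow from $i$ to $o$ supported on a forest, which is a simple path. If the path reaches $o$ from $j$, then $T_w(y)=y_j$.

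Call a step from $j$ to $j'$ along a graph edge $e$ *blocked* if $\sigma_ea_e=\mathbf 1_{j'}-\mathbf 1_j$. A path satisfies $\sigma w\ge0$ exactly when it has no blocked step and its last vertex $j\in J$ has $\sigma_j\ge0$.

Let $Q_J$ denote the inner maximum in (3). For real $t$,

$$
Q_J\le t\iff\#\{j\in I:y_j\le t\}-\tau|I|+\lambda C_{I,J}>0\ \text{ for all connected }I\text{ with }i\in I\subseteq J. \tag{8}
$$

Suppose $Q_J\le t$. Set $\sigma_j=-1$ on the data rows with $y_j>t$, and set $\sigma_e=0$ on all other rows. Then $H_{J,\sigma}(\mathbf 1_I)$ is the expression in (8). So $(J,\sigma)\in\mathcal A_i^+$, and its inner maximum in (2) is at most $t$.

Conversely, let $(J,\sigma)\in\mathcal A_i^+$ have inner maximum $t$. Let $J'$ be the set of vertices reachable from $i$ within $J$ by unblocked steps. It is connected, and each $j\in J'$ with $\sigma_j\ge0$ has $y_j\le t$.

Take a connected $I$ with $i\in I\subseteq J'$. In $H_{J,\sigma}(\mathbf 1_I)$, an edge from $I$ to $J'\setminus I$ contributes at most $\lambda$. An edge from $I$ to the complement of $J'$ is blocked or leaves $J$, so it contributes $-\lambda$. Therefore

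$$
0<H_{J,\sigma}(\mathbf 1_I)\le\#\{j\in I:y_j\le t\}-\tau|I|+\lambda C_{I,J'}.
$$

By (8), $Q_{J'}\le t$. The two minmax expressions thus agree. ∎

### 2.4 Proof of Part (3)

We prove a statement for arbitrary convex losses.

**Proposition 2.2.** There are $\gamma\in(0,1]$ and $C$, depending only on $k$, such that the following holds. Let $\ell_1,\dots,\ell_n:\mathbb R\to\mathbb R$ be convex, let $\lambda>0$, and let $\hat\theta$ minimize $\sum_j\ell_j(\theta_j)+\lambda\|\Delta^k\theta\|_1$. Let $h,\mu,p$ and the blocks $J_m$ be as in Theorem 1.4(3) and Definition 1.5.

Let $t_m\ge0$ be real numbers. For $j\in J_m$, let $\psi_j^+$ be the right derivative of $\ell_j$ at $p_j+t_m$, and $\psi_j^-$ its left derivative at $p_j-t_m$. Suppose that, for every interval $I$ contained in a block,

$$
\sum_{j\in I}\psi_j^+\ge\mu(|I|-\gamma h),\qquad-\sum_{j\in I}\psi_j^-\ge\mu(|I|-\gamma h). \tag{9}
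$$

Then

$$
|\hat\theta_i-p_i|\le\frac C{\mu h}\sum_me^{-\gamma|m|}\,t_m\sum_{j\in J_m}(\psi_j^+-\psi_j^-).
$$

For the quantile loss,

$$
\psi_j^+=1\{y_j-p_j\le t_m\}-\tau,\qquad\psi_j^-=1\{y_j-p_j<-t_m\}-\tau.
$$

The $t_m$ of Definition 1.5 is then the least nonnegative number satisfying (9) on $J_m$, and $\sum_{j\in J_m}(\psi_j^+-\psi_j^-)=N_m$. If some $t_m$ is infinite, (4) is trivial. So part (3) follows from the proposition.

We need a standard interpolation inequality, proved in Appendix A.

**Lemma 2.3.** For $N\ge k$ and $v\in\mathbb R^N$,

$$
N\|v\|_\infty+\sum_{r=0}^kN^r\|\Delta^rv\|_1\le C_k\big(\|v\|_1+N^k\|\Delta^kv\|_1\big).
$$

*Proof of Proposition 2.2.* We choose $\gamma\in(0,1]$ at the end. The constants $C$ below depend on $k$ but not on $\gamma$. Put

$$
v=\hat\theta-p,\qquad\chi_j=\operatorname{sech}\frac{\gamma(j-i)}h,\qquad M_r=\sum_{j=1}^{n-r}\chi_j|(\Delta^rv)_j|,\qquad\mathcal E=h^{-k}M_0+M_k.
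$$

Products of vectors are taken entrywise.

**Step 1: weighted estimates.** We have $|(\log\operatorname{sech})'|\le1$ and $|\operatorname{sech}^{(r)}|\le C\operatorname{sech}$ for $r\le k$. So $\chi$ varies by a factor of at most $e^4$ on any interval of length $4h$. Since $k\le h$, we also get

$$
|(\Delta^r\chi)_j|\le C(\gamma/h)^r\chi_{j+r},\qquad1\le r\le k.
$$

Apply Lemma 2.3 on each $J_m\cup J_{m+1}$, and on the last block alone. Each such interval contains all differences of order at most $k$ that start in $J_m$. Each index lies in at most two of these intervals. Multiplying by $\max_{J_m}\chi$ and summing over $m$ gives

$$
M_r\le Ch^{k-r}\mathcal E\quad(0\le r\le k),\qquad\sum_m\max_{J_m}|\chi v|\le Ch^{k-1}\mathcal E. \tag{10}
$$

The discrete Leibniz rule reads $(\Delta^s(\chi v))_j=\sum_{r=0}^s\binom sr(\Delta^r\chi)_j(\Delta^{s-r}v)_{j+r}$. For $1\le s\le k$ it yields

$$
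\|\Delta^s(\chi v)-\chi\Delta^sv\|_1\le C\sum_{r=1}^s(\gamma/h)^rM_{s-r}\le C\gamma h^{k-s}\mathcal E. \tag{11}
$$

**Step 2: comparison with a competitor.** Let $\tilde\theta=\hat\theta-\chi v=(1-\chi)\hat\theta+\chi p$. Since $0<\chi_j\le1$, convexity gives

$$
\ell_j(\tilde\theta_j)\le\ell_j(\hat\theta_j)-\chi_j\big(\ell_j(\hat\theta_j)-\ell_j(p_j)\big).
$$

Since $\Delta^kp=0$, (11) with $s=k$ gives

$$
\|\Delta^k\tilde\theta\|_1\le\|(1-\chi)\Delta^kv\|_1+C\gamma\mathcal E=\|\Delta^k\hat\theta\|_1-M_k+C\gamma\mathcal E.
$$

The optimality of $\hat\theta$ now implies

$$
\sum_j\chi_j\big(\ell_j(\hat\theta_j)-\ell_j(p_j)\big)+\lambda M_k\le C\gamma\lambda\mathcal E. \tag{12}
$$

**Step 3: a lower bound on the loss term.** Write $x_\pm=\max\{\pm x,0\}$. For $j\in J_m$ we claim that

$$
\ell_j(\hat\theta_j)-\ell_j(p_j)\ge(v_j)_+\psi_j^+-(v_j)_-\psi_j^--t_m(\psi_j^+-\psi_j^-). \tag{13}
$$

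For $v_j\ge0$, combine $\ell_j(\hat\theta_j)\ge\ell_j(p_j+t_m)+(v_j-t_m)\psi_j^+$ with $\ell_j(p_j+t_m)\ge\ell_j(p_j)+t_m\psi_j^-$. The case $v_j<0$ is symmetric.

Next let $f\ge0$ be a vector on $J_m$. Apply (9) to each maximal interval of $\{f>s\}$, and integrate over $s>0$. The number of these intervals integrates to the first entry of $f$ plus $\sum_j((\Delta f)_j)_+$. Thus, for either sign,

$$
\pm\sum_{j\in J_m}f_j\psi_j^\pm\ge\mu\|f\|_1-\gamma\mu h\big(\|f\|_\infty+\|\Delta f\|_1\big).
$$

Take $f=(\chi v)_\pm$ and sum over both signs and all blocks. By (10), and (11) with $s=1$, the subtracted terms total at most

$$
2\gamma\mu h\Big(\sum_m\max_{J_m}|\chi v|+\|\Delta(\chi v)\|_1\Big)\le C\gamma\mu h^k\mathcal E=C\gamma\lambda\mathcal E.
$$

Let $\Gamma=\sum_mt_m\sum_{j\in J_m}\chi_j(\psi_j^+-\psi_j^-)$. Multiplying (13) by $\chi_j$ and summing, we obtain

$$
\sum_j\chi_j\big(\ell_j(\hat\theta_j)-\ell_j(p_j)\big)\ge\mu M_0-C\gamma\lambda\mathcal E-\Gamma. \tag{14}
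$$

**Step 4: conclusion.** Since $\mu M_0+\lambda M_k=\lambda\mathcal E$, (12) and (14) give $\lambda\mathcal E\le C\gamma\lambda\mathcal E+\Gamma$. Fix $\gamma$ so that $C\gamma\le1/2$. Then $\mathcal E\le2\Gamma/\lambda$.

As $\chi_i=1$, (10) gives $|v_i|\le Ch^{k-1}\mathcal E\le C\Gamma/(\mu h)$. Finally, $|j-i|\ge(|m|-1)h$ on $J_m$, so $\chi_j\le2e\cdot e^{-\gamma|m|}$ there. ∎

## 3 Monotonicity with Unequal Tuning Parameters

A function $P:\mathbb R^n\to\mathbb R$ is *submodular* if $P(\theta\wedge\theta')+P(\theta\vee\theta')\le P(\theta)+P(\theta')$, where $\wedge$ and $\vee$ act coordinatewise. Total variation on a graph is an example.

**Theorem 3.1.** Let $0<\tau_1<\tau_2<1$ and $\lambda_1,\lambda_2>0$. For $r=1,2$, let $\hat\theta^{(r)}$ minimize $\sum_j\rho_{\tau_r}(y_j-\theta_j)+\lambda_rP(\theta)$.

- (a) If $P$ is submodular and (5) holds, then $\hat\theta^{(1)}\le\hat\theta^{(2)}$ coordinatewise.
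- (b) Let $P(\theta)=\|\Delta\theta\|_1$, and let $\varrho>0$ lie outside $[\frac{1-\tau_2}{1-\tau_1},\frac{\tau_2}{\tau_1}]$. Then there are $n$, $y$, tuning parameters with $\lambda_2/\lambda_1=\varrho$, and minimizers that violate this ordering.

Part (a) applies the lattice argument of Topkis (1978), also used by Ghoshal and Chatterjee (2026), to rescaled objectives.

*Proof.* (a) Let $G_r$ be the $r$-th objective divided by $\lambda_r$. Then $g=G_2-G_1$ is a sum of univariate functions. The $j$-th has slope $\tau_1/\lambda_1-\tau_2/\lambda_2$ to the left of $y_j$, and slope $(1-\tau_2)/\lambda_2-(1-\tau_1)/\lambda_1$ to the right. Both slopes are negative by (5).

Let $\theta^\wedge=\hat\theta^{(1)}\wedge\hat\theta^{(2)}$ and $\theta^\vee=\hat\theta^{(1)}\vee\hat\theta^{(2)}$. If the ordering fails, then $g(\theta^\vee)<g(\hat\theta^{(2)})$. Since $G_1$ is submodular,

$$
G_1(\theta^\wedge)+G_2(\theta^\vee)\le G_1(\hat\theta^{(1)})+G_1(\hat\theta^{(2)})+g(\theta^\vee)<G_1(\hat\theta^{(1)})+G_2(\hat\theta^{(2)}).
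$$

This contradicts optimality.

(b) By the symmetry $(y,\tau)\mapsto(-y,1-\tau)$, we may assume $\varrho>\tau_2/\tau_1$. For large $\lambda_1$, the interval $[\lambda_1/\tau_1,\lambda_2/\tau_2]$ contains an integer $m$. Let $y=\mathbf 1_{[m]}$ and take $n$ large.

Condition (6) asks for data multipliers $z_j\in Z_j(\operatorname{sign}(\theta_j-y_j))$ that sum to zero. Their partial sums must lie in $[-\lambda,\lambda]$, and must equal $\lambda\operatorname{sign}(\theta_{j+1}-\theta_j)$ at each jump.

At level $\tau_1$, take $z_j=-\lambda_1/m$ for $j\le m$ and $z_j=\lambda_1/(n-m)$ otherwise. This certifies $\hat\theta^{(1)}=y$. At level $\tau_2$, take $z_j=-\tau_2$ for $j\le m$ and $z_j=\tau_2m/(n-m)$ otherwise. This certifies $\hat\theta^{(2)}=0$. ∎

## 4 Local Rate of Convergence for Trend Filtering

Let $D=\Delta^k$, $\lambda>0$ and $y_j=\theta_j^*+\epsilon_j$, with independent errors.

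**Assumption 1.** One of the following holds.

- **(Q)** The estimator is (1). For some $c_1,c_2,\delta>0$, the distribution function $F_j$ of each $\epsilon_j$ satisfies $c_1\min\{|s|,\delta\}\le|F_j(s)-\tau|\le c_2|s|$ for all real $s$.
- **(M)** The estimator is that of Theorem 1.6. For some $\sigma_0>0$, we have $\mathbb Ee^{s\epsilon_j}\le e^{\sigma_0^2s^2/2}$ for all $j$ and all real $s$.

Condition (Q) holds if the errors have $\tau$-quantile zero and densities that are uniformly bounded above, and uniformly bounded below near zero. Cauchy errors are allowed. Constants in this section depend only on $k$, the constants in Assumption 1, and the exponent $\alpha$ introduced below.

**Definition 4.1.** With $\gamma$ from Proposition 2.2, and $p$ ranging over polynomials of degree less than $k$, let

$$
\mathrm{Bias}(i,h)=\min_p\max_{j\in[n]}\ e^{-\gamma|j-i|/(8h)}\,|\theta_j^*-p_j|.
$$

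**Proposition 4.2.** Under Assumption 1 there are $C_0,C\ge1$ such that the following holds for every signal $\theta^*$ and every $i\in[n]$. Let $\beta\ge1$, let $h$ be an integer with $k\le h\le n$, and let $\mu=\lambda/h^k$. Suppose $\mu^2h\ge C_0\beta$. In case (Q), suppose also that $\mu(2+\beta^{-1}\log n)\le c_1\delta$. Then, with probability at least $1-e^{-\beta}$, every solution satisfies

$$
|\hat\theta_i-\theta_i^*|\le C\Big(\mu+\frac{\mathrm{Bias}(i,h)^2}{\mu}\Big).
$$

The proof is in Appendix C. To obtain rates, we impose smoothness at a single point.

**Assumption 2.** We have $\theta_j^*=f^*(j/n)$. For some $x_0\in[0,1]$, some $\alpha,L>0$ and some polynomial $Q$ of degree less than $k$,

$$
|f^*(x)-Q(x)|\le L|x-x_0|^\alpha\quad\text{for all }x\in[0,1].
$$

Any bounded function that is $\alpha$-Hölder near $x_0$, with $\alpha\le k$, satisfies this for some $L$.

**Theorem 4.3 (Local Rate of Convergence).** Suppose Assumptions 1 and 2 hold, and let $|i-nx_0|\le1$. For $\beta\ge1$, put

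$$
R=\Big(\frac{\beta^k}{\lambda}\Big)^{\frac1{2k-1}}+L^{\frac k{k+\alpha}}\Big(\frac\lambda{n^k}\Big)^{\frac\alpha{k+\alpha}}+\frac\lambda{n^k}.
$$

There are $c,C>0$ such that, if $R\,(1+\beta^{-1}\log n)\le c$, then with probability at least $1-e^{-\beta}$ every solution satisfies

$$
|\hat\theta_i-\theta_i^*|\le CR.
$$

In particular, let $B=(\beta n^{2\alpha}/L^2)^{1/(2\alpha+1)}$. If $B\le n$ and $\lambda=\sqrt\beta\,B^{k-1/2}$, then

$$
R\le3L^{\frac1{2\alpha+1}}(\beta/n)^{\frac\alpha{2\alpha+1}}.
$$

**Remark 1.** Take $\lambda\asymp n^{\alpha(2k-1)/(2\alpha+1)}$. Applying the theorem for each fixed $\beta$ gives

$$
|\hat\theta_i-\theta_i^*|=O_{\mathbb P}\big(n^{-\alpha/(2\alpha+1)}\big).
$$

Suppose next that Assumption 2 holds at every $x_0$ with the same $\alpha$ and $L$. Then $\beta=2\log n$, the corresponding $\lambda$ and a union bound give

$$
\|\hat\theta-\theta^*\|_\infty=O_{\mathbb P}\big((\log n/n)^{\alpha/(2\alpha+1)}\big).
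$$

These are the minimax pointwise and uniform rates over Hölder classes under Gaussian noise (Tsybakov, 2009, Chapter 2).

**Remark 2.** For $k=1$, $\alpha\le1$ and $\beta\asymp\log n$, we recover the rate of Ghoshal and Chatterjee (2026). In that case their hypotheses are weaker in two respects: they need neither the upper bound in (Q) nor boundedness of $f^*$ away from $x_0$. As in their result, the best $\lambda$ depends on $\alpha$.

*Proof of Theorem 4.3.* Taking $p_j=Q(j/n)$ gives

$$
\mathrm{Bias}(i,h)\le L\max_je^{-\gamma|j-i|/(8h)}\Big(\frac{|j-i|+1}n\Big)^\alpha\le CL(h/n)^\alpha.
$$

Let

$$
h_*=\min\Big\{\Big(\frac{\lambda^2}{C_0\beta}\Big)^{\frac1{2k-1}},\ \Big(\frac{\lambda n^\alpha}L\Big)^{\frac1{k+\alpha}},\ n\Big\},\qquad\mu_*=\frac\lambda{h_*^k}.
$$

Then $\mu_*\le C_0R$ and $\mu_*^2h_*\ge C_0\beta\ge1$. Hence $h_*\ge(C_0c)^{-2}\ge k$ if $c$ is small.

Take $h=\lfloor h_*\rfloor$, so that $h\ge h_*/2$ and $\mu\le2^kC_0R$. The first entry of the minimum ensures $\mu^2h\ge C_0\beta$. The second ensures $L(h/n)^\alpha\le\mu$. In case (Q), small $c$ also ensures $\mu(2+\beta^{-1}\log n)\le c_1\delta$. Proposition 4.2 now bounds the error by a constant multiple of $\mu$, and hence of $R$.

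For the stated choice of $\lambda$, the first two terms of $R$ both equal $\sqrt{\beta/B}=L^{1/(2\alpha+1)}(\beta/n)^{\alpha/(2\alpha+1)}$. The third term is no larger, because $B\le n$. ∎

## 5 Summary

Exact minmax representations extend beyond first-order penalties. For any matrix $D$, interpolants take the place of order statistics under quantile loss, and regression fits take the place of averages under squared loss. The lattice property does not survive this extension. For submodular penalties, non-crossing holds throughout the range (5).

For trend filtering, local order statistics still control the fit, and this yields optimal pointwise rates at every order. The localization bound holds for all convex losses. Beyond graphs, our exact formulas cover the quantile and squared losses only.

## Appendix A: Lemma Required to Prove Theorem 1.4

*Proof of Lemma 2.3.* We first show that, for polynomials $Q$ of degree less than $k$ and all $N\ge k$,

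$$
\max_{0\le r\le k}\sup_{[0,1]}|Q^{(r)}|\le\frac CN\sum_{j=1}^N|Q(j/N)|. \tag{15}
$$

By equivalence of norms, the left side is at most $C'\int_0^1|Q|$. The integral exceeds the Riemann sum by at most $N^{-1}\sup|Q'|$. This proves (15) for $N\ge2C'$. For each of the finitely many remaining $N\ge k$, the Riemann sum is itself a norm on this space of polynomials, so (15) holds again.

Now choose $Q$ so that $q_j=Q(j/N)$ agrees with $v_j$ for $j\le k$, and put $g=v-q$. For $r<k$, the first entry of $\Delta^rg$ vanishes. Hence

$$
\|\Delta^rg\|_1\le N\|\Delta^rg\|_\infty\le N\|\Delta^{r+1}g\|_1.
$$

Since $\Delta^kg=\Delta^kv$, each of $N\|g\|_\infty$ and $N^r\|\Delta^rg\|_1$, for $0\le r\le k$, is at most $N^k\|\Delta^kv\|_1$.

Also $|(\Delta^rq)_j|\le N^{-r}\sup|Q^{(r)}|$. By (15), each of $N\|q\|_\infty$ and $N^r\|\Delta^rq\|_1$ is at most $C\|q\|_1\le C(\|v\|_1+\|g\|_1)$. Adding the bounds for $g$ and $q$ proves the lemma. ∎

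## Appendix B: Proof of Theorem 1.6

The optimality conditions for the projection $\kappa$ give $\mathbf 1_i-\kappa=\sum_eu_ed_e$, where

$$
(s_e'-s_e)u_e\le0,\qquad u_e=0\ \text{ if }s_e=s_e'\ne0,\qquad u_e\,d_e^\top\kappa=0.
$$

By the last condition, $\mathbf 1_i-\kappa$ is orthogonal to the subspace in the theorem, which contains $\kappa$. So $\kappa$ is the orthogonal projection of $\mathbf 1_i$ onto that subspace. This proves the final claim of the theorem.

Let $\hat s=\operatorname{sign}(D\hat\theta)$. Then $\hat\theta=y-D^\top z$, where $|z_e|\le\lambda$, and $z_e=\lambda\hat s_e$ whenever $\hat s_e\ne0$. Put $\omega_e=s_e$ if $s_e\ne0$, and $\omega_e=s_e'$ otherwise. The cone constraints give $V(s,s')=\kappa^\top y-\lambda\sum_e\omega_ed_e^\top\kappa$. Since $\hat\theta_i=\kappa^\top\hat\theta+\sum_eu_ed_e^\top\hat\theta$, we obtain

$$
\hat\theta_i-V(s,s')=\sum_e\Big[u_e\,d_e^\top\hat\theta+(\lambda\omega_e-z_e)\,d_e^\top\kappa\Big].
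$$

Suppose that one of $s,s'$ equals $\hat s$. If $s_e=s_e'=0$, then $d_e^\top\hat\theta=d_e^\top\kappa=0$. If $s_e=s_e'\ne0$, then $u_e=0$ and $z_e=\lambda\omega_e$. In both cases the bracket vanishes.

Now let $s_e'>s_e$, so that $u_e\le0\le d_e^\top\kappa$.

- If $s'=\hat s$, then $d_e^\top\hat\theta\ge0$. Also $z_e\ge\lambda\omega_e$, because $s_e'=1$ or $s_e=-1$. The bracket is at most zero.
- If $s=\hat s$, then $d_e^\top\hat\theta\le0$. Also $z_e\le\lambda\omega_e$, because $z_e=-\lambda$ or $\omega_e=1$. The bracket is at least zero.

The case $s_e'<s_e$ follows on replacing $d_e$ by $-d_e$. Hence $V(\hat s,s')\le\hat\theta_i\le V(s,\hat s)$ for all $s$ and $s'$, which gives both identities. ∎

## Appendix C: Pointwise Risk Bound for Trend Filtering

**Lemma C.1.** Let $X_1,\dots,X_N$ be independent, with $\mathbb Ee^{sX_j}\le e^{\sigma_0^2s^2/2}$ for all real $s$. For $d,\nu>0$,

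$$
\mathbb P\Big(\sum_{j\in I}X_j>\nu+d|I|\text{ for some interval }I\Big)\le2\Big(1+\frac{4dN}\nu\Big)e^{-d\nu/(2\sigma_0^2)}.
$$

*Proof.* Let $S_l$ be the sum of $l$ consecutive terms from a fixed starting point. For either sign, $\exp\{2d(\pm S_l-dl)/\sigma_0^2\}$ is a nonnegative supermartingale starting at $1$. By the maximal inequality, $|S_l|\le\nu/4+dl$ for all $l$, except with probability at most $2e^{-d\nu/(2\sigma_0^2)}$.

Apply this at the starting points $1,1+g,1+2g,\dots$, where $g=\lfloor\nu/(4d)\rfloor+1$. There are at most $1+4dN/\nu$ of them. Any interval $I$ begins $l\le\nu/(4d)$ steps after one of these points. Outside the exceptional events, its sum is

$$
S_{l+|I|}-S_l\le\nu/2+2dl+d|I|\le\nu+d|I|.\qquad∎
$$

*Proof of Proposition 4.2.* Let $p$ attain $\mathrm{Bias}(i,h)$, and fix blocks as in Definition 1.5. Since $|j-i|\le2h(|m|+1)$ on $J_m$,

$$
B_m:=\max_{j\in J_m}|\theta_j^*-p_j|\le e^{\gamma(|m|+1)/4}\,\mathrm{Bias}(i,h). \tag{16}
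$$

In case (M), put $c_1=1$. Define the deterministic numbers

$$
q_m=1+\beta^{-1}\log(1+|m|),\qquad s_m=(1+q_m)\mu/c_1,\qquad t_m=B_m+s_m.
$$

We apply Proposition 2.2 with these $t_m$.

In case (Q) we have $s_m\le\delta$, because $1+|m|\le n$. For $j\in J_m$,

$$
\psi_j^+\ge1\{\epsilon_j\le s_m\}-\tau,\qquad-\psi_j^-\ge\tau-1\{\epsilon_j\le-s_m\}.
$$

Both right sides have mean at least $c_1s_m$. In case (M) we have $\pm\psi_j^\pm\ge s_m\mp\epsilon_j$.

So in both cases $\pm\psi_j^\pm\ge(1+q_m)\mu-X_j^\pm$, where each sequence $X^\pm$ satisfies the hypothesis of Lemma C.1. In case (Q) this holds with $\sigma_0=1/2$, by Hoeffding's lemma. Take $d=q_m\mu$ and $\nu=\gamma\mu h$. Each inequality in (9) then fails somewhere on $J_m$ with probability at most

$$
2(1+8q_m/\gamma)\exp\{-\gamma q_m\mu^2h/(2\sigma_0^2)\}. \tag{17}
$$

Next we show that

$$
\sum_{j\in J_m}(\psi_j^+-\psi_j^-)\le Cht_m. \tag{18}
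$$

In case (M) the sum equals $2t_m|J_m|$. In case (Q) it is at most $\#\{j\in J_m:|\epsilon_j|\le2t_m\}$, whose mean is at most $8c_2ht_m$. By Hoeffding's inequality, this count exceeds its mean by more than $q_m\mu h$ with probability at most $e^{-q_m^2\mu^2h}$. Since $q_m\mu\le c_1t_m$, (18) holds outside that event.

We have $q_m\mu^2h\ge C_0\beta q_m$ and $\beta q_m\ge q_m\ge1$. So for large $C_0$, each of the three failure probabilities on $J_m$ is at most

$$
\tfrac19e^{-2\beta q_m}\le\tfrac19e^{-\beta}(1+|m|)^{-2}.
$$

Since $\sum_{m\in\mathbb Z}(1+|m|)^{-2}<3$, both (9) and (18) hold on all blocks with probability at least $1-e^{-\beta}$.

On this event, Proposition 2.2, (16) and the bound $q_m\le1+|m|$ give, for every solution,

$$
|\hat\theta_i-p_i|\le\frac C\mu\sum_me^{-\gamma|m|}t_m^2\le C\Big(\mu+\frac{\mathrm{Bias}(i,h)^2}\mu\Big).
$$

Finally, $|p_i-\theta_i^*|\le\mathrm{Bias}(i,h)\le\mu+\mathrm{Bias}(i,h)^2/\mu$. ∎
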